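\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}{\tilde\nu}

\begin{document}
\title{All growing modes of the warped black string with spherical, flat or hyperbolic horizon in Anti-de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify analytically the exponentially growing gravitational perturbations of the warped Anti-de Sitter black string in five and more dimensions, assuming no symmetry of the perturbation. Nonextremal strings with flat or hyperbolic horizons have none. The spherical string has growing modes exactly when its radius is below a critical value, and they are all spherically symmetric. Both facts follow from a theorem on the massive spin-2 field of the underlying black hole: it is unstable for some positive mass if and only if the specific heat is negative. The theorem also shows that the Gregory-Laflamme mode is the only growing mode of the Schwarzschild string at nonzero wavenumber.
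\end{abstract}

\maketitle

\section{Introduction}

Extending a stable black hole along an extra dimension can make it unstable, as Gregory and Laflamme discovered numerically \cite{GL}. Gubser and Mitra conjectured that this happens exactly when the horizon is thermodynamically unstable \cite{GM}, and Reall connected their conjecture with Euclidean negative modes \cite{Reall}. One direction is now understood. Thermodynamic instability gives perturbations of negative canonical energy \cite{HW}, and these lead to exponential growth \cite{PW}. For the five-dimensional Schwarzschild string, Collingbourne constructed a growing mode for an explicit interval of wavenumbers \cite{Coll}.

The opposite direction requires control of every perturbation. Each Kaluza-Klein (KK) mode is a massive spin-2 field on the black hole, and its nonspherical scalar-type components obey coupled equations. They have long been believed to be stable, on Euclidean \cite{GPY} and numerical \cite{BCP} grounds. For the Schwarzschild string, Kudoh established the stability of the vector and tensor types and argued for that of the scalar type \cite{Kudoh}. The equations on the Kerr background were recently separated and solved numerically \cite{DS}. We know of no complete analytic proof for the scalar type. With a negative cosmological constant, the standard analysis leaves even the massless scalar type open above four dimensions \cite{KI}; for partial results see \cite{BM,CDK}.

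In Anti-de Sitter (AdS) spacetime the string is warped \cite{Gregory}, and a gap in the KK spectrum can stabilize it \cite{HK,Fichet}. For spherical Schwarzschild-AdS slices, numerical studies of the spherically symmetric mode find an instability at small radius only \cite{HK,MS}, in line with the behaviour of the Euclidean negative mode \cite{Prestidge}. It has been argued that flat horizons have no such instability \cite{CSW}. On the other hand, Yin, Wang, Mann, Lee, Lin and Su \cite{Yin} studied the perturbations that are homogeneous on the horizon in five dimensions, with the KK mass as a free parameter. They found numerically an unstable range of masses for all three topologies.

In this paper we settle the question of growing modes for all three topologies, all dimensions and all types of perturbation. We use the split of the energy into kinetic and potential parts, and the maximal slicing argument for the kinetic part, due to Prabhu and Wald \cite{PW}. The main new step bounds the potential energy of the massive field from below by that of a massless one. It is a linearized form of the dimensional reduction of Schoen and Yau \cite{SY}. We then prove that the massless energy is nonnegative in every dimension. The outcome differs from the conclusion of \cite{Yin}: only spherical strings can have growing modes.

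Section II derives the perturbation equations and their behaviour at the boundaries. In Sec.~III we state and prove the classification, and compare it with the numerical results. Section IV discusses its scope.

\section{Gravitational perturbation of the topological black string}

Let $n\ge2$, $s=n+1$, $d=n+2$ and $\lambda=L^{-2}$. The $(d+1)$-dimensional string is
\begin{equation}\label{met}
ds^2=L^2dz^2+\cosh^2\!z\;g,\qquad g=-f\,dt^2+\frac{dr^2}{f}+r^2\sigma,\qquad f=k+\lambda r^2-\frac{\mu}{r^{n-1}} .
\end{equation}
Here $\sigma$ has constant curvature $k=1,0,-1$ on a closed connected $n$-manifold. The string of \cite{Yin} has $n=2$ and $\mu=2M$. We assume that the largest zero $r_+>0$ of $f$ is simple, so that $f'>0$ for $r\ge r_+$. Negative $\mu$ is allowed when $k=-1$. The surface gravity is $\kappa=f'(r_+)/2$, and the specific heat has the sign of
\begin{equation}
\dot\kappa\equiv\frac{d\kappa}{dr_+}=\frac12\Big[s\lambda-\frac{(n-1)k}{r_+^2}\Big].
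\end{equation}

Let $\G[h]$ be the linearization about $g$ of $G_{\mu\nu}-\frac12ns\lambda g_{\mu\nu}$. A spin-2 field of mass $m>0$ satisfies
\begin{equation}\label{FP}
\G[h]+\tfrac12m^2h=0,\qquad \nabla^\mu h_{\mu\nu}=0,\qquad \tr h=0 .
\end{equation}
On transverse traceless (TT) tensors, $-2\G[h]_{\mu\nu}=\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}$. In (\ref{FP}) we also allow $\lambda=0$, $k=1$. Then $he^{imz}$ is, up to gauge, the general perturbation of the Schwarzschild string $g+dz^2$ with wavenumber $m$.

A \emph{growing mode} is a nonzero solution proportional to $e^{\Omega t}$, $\Re\Omega>0$, with the following two properties.
\begin{itemize}
\item It is smooth at the future horizon in the coordinates $(v,r)$, where $v=t+r_*$ and $dr_*=dr/f$.
\item It is normalizable. For $\lambda>0$ its static orthonormal components are $O(r^{-\delta})$ for some $\delta>s$. For $\lambda=0$ they decay faster than any power.
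\end{itemize}
For $\lambda>0$ this admits the usual falloff $r^{-\Delta}$, where $\Delta>s$ solves $\Delta(\Delta-s)=m^2L^2$. All order estimates below are understood to persist under angular derivatives and logarithmic radial derivatives. A growing mode of the string is defined in the same way, with frame components and their derivatives carrying a further factor $O(\cosh^{-d}z)$. This keeps the boundary metric fixed.

\medskip\noindent\emph{The KK spectrum.} We first check that (\ref{FP}) captures every growing mode of the string. Set $L=1$. Integrating from $z=-\infty$, we pass to the gauge in which the perturbation is $\cosh^2\!z\,\hat h_{\mu\nu}dx^\mu dx^\nu$, with $\hat h=O(e^{dz})$ as $z\to-\infty$. The $zz$ and $z\mu$ equations are
\[
\partial_z(\cosh^2\!z\,\partial_z\tr\hat h)=0,\qquad \partial_z(\nabla^\nu\hat h_{\mu\nu}-\nabla_\mu\tr\hat h)=0,
\]
so $\hat h$ is TT. As $z\to+\infty$ the gauge transformation leaves
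\begin{equation}\label{res}
\hat h=\mathcal L_\zeta g-2\tanh z\,P\psi+O(e^{-dz}),\qquad P\psi\equiv\nabla\nabla\psi-\lambda\psi g,
\end{equation}
where $\zeta$ and $\psi$ are independent of $z$, regular and $O(r^{-\delta})$.

Since $d>2$, both $\mathcal L_\zeta g$ and $P\psi$ are TT. Hence $\psi$ is a Klein-Gordon field of squared mass $d$, and $\zeta$ is a Proca field of squared mass $2s$. Their Killing energies on slices crossing the future horizon are positive and nonincreasing, but also proportional to $e^{2t\Re\Omega}$. Thus $\psi=\zeta=0$.

The remaining equation is $\cosh^{2-d}\!z\,\partial_z(\cosh^d\!z\,\partial_z\hat h)=2\G[\hat h]$. We expand $\hat h$ in the complete set of Gegenbauer functions $\cosh^{-d}\!z\,C_j^{((d+1)/2)}(\tanh z)$. The coefficients solve (\ref{FP}) with the known masses \cite{KR}
\begin{equation}\label{KK}
m^2L^2=(j+1)(j+d),\qquad j=0,1,2,\dots
\end{equation}
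Conversely, a growing mode of (\ref{FP}) with one of these masses gives a growing mode of the string. It is not pure gauge, because pure gauge modes have the $z$ dependence of the first two terms of (\ref{res}).

\medskip\noindent\emph{Harmonic components.} Write $g=-N^2dt^2+\gamma$, with $N=\sqrt f$ and $\gamma=d\rho^2+r^2\sigma$. The horizon is at $\rho=0$, where $N\simeq\kappa\rho$. The connections of $\gamma$ and $\sigma$ are $D$ and $\hat\nabla$, and $a,b$ are angular indices. On radial functions a prime means $d/dr$ and a subscript $\rho$ means $d/d\rho$. We set $\omega=N_\rho/N$ and $\cH=nN/r$.

Perturbations split into scalar, vector and tensor harmonics of $\sigma$ \cite{KI}, and we treat one harmonic of unit norm at a time. For a scalar harmonic, $\hat\nabla^2Y=-\nu Y$, define
\begin{equation}
\tn=\nu-nk,\qquad W=\nu+n\Big(\frac{rf'}2-f\Big)=\tn+\frac{ns\mu}{2r^{n-1}} .
\end{equation}
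If $\nu>0$ then $\tn\ge0$. In that case $W>0$, because $W$ is monotonic and $W(r_+)=\nu+n\kappa r_+$. The $tt$ and spatial components of a scalar-type perturbation are
\begin{equation}\label{comp}
-2N^2\phi Ydt^2+2AYd\rho^2+2(r^2E_\rho-\chi)\,d\rho\,dY+2r^2(BY\sigma+E\hat\nabla\hat\nabla Y).
\end{equation}
We put $E=0$ if $\hat\nabla\hat\nabla Y$ is pure trace. An angular diffeomorphism removes $E$ and leaves $\phi,A,B,\chi$ unchanged.

Let $\vartheta Y$ be the variation of the mean curvature of the surfaces of constant $\rho$, and $CY$ that of the scalar curvature of $\gamma$. Then $\G^t{}_t=-CY/2$, and the Gauss and Riccati equations give
\begin{equation}\label{C}
\vartheta=nB_\rho-\cH A-\frac{\nu\chi}{r^2},\qquad \frac C2=\frac{(n-1)\tn B+WA}{r^2}-\frac{(r^s\vartheta)_\rho}{r^s}.
\end{equation}
The diffeomorphism generated by $\eta Y\partial_\rho$ acts as
\begin{equation}\label{gauge}
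(\phi,A,B,\chi,\vartheta)\to(\phi+\omega\eta,\;A+\eta_\rho,\;B+N\eta/r,\;\chi-\eta,\;\vartheta+W\eta/r^2).
\end{equation}

\medskip\noindent\emph{The homogeneous sector.} We call the scalar sector with $\nu=0$ homogeneous; for $k=1$ it is the spherically symmetric one. Here we omit the constant $Y$. Tracelessness gives $\phi=-A-nB$. Put $h^r{}_t=2X$ and $Z=r^{n-1}(WB-rN\vartheta)$. Then
\begin{align*}
\G^t{}_t&=-Z'/r^n,\qquad \G^r{}_t=\Omega Z/r^n,\\
\G^r{}_r&=\frac{n(n-1)k}{r^2}B+\cH(\phi_\rho-\omega A)+\Big(\omega+\frac{n-1}{n}\cH\Big)\vartheta-\frac{n\Omega}f\Big(\Omega B-\frac{2X}r\Big),\\
V&\equiv\tfrac12\nabla_\mu h^\mu{}_r=A'+\frac nr(A-B)+\frac{f'}{2f}(A-\phi)-\frac{\Omega X}{f^2}.
\end{align*}
Introduce
\[
\Psi=Z+m^2r^sB,\qquad \mathcal D=m^2r^s+\tfrac n2r^nf'=(m^2+n\lambda)r^s+\tfrac12n(n-1)\mu>0 .
\]
The $tt$ and $tr$ components of (\ref{FP}) are equivalent to
\begin{equation}\label{rec}
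B=\frac1{\mathcal D}\Big(\Psi+\frac{nf\Psi'}{m^2r}\Big),\qquad A=(rB)'-\frac{\Psi'}{m^2r^n},\qquad X=-\frac{\Omega Z}{m^2r^n}.
\end{equation}
The combination $\G^r{}_r+m^2A+nfV/r=0$ reads
\[
(m^2r^2+nf)A+rWB'+n[(n-1)k+W]B=\frac{n\Omega^2\Psi}{m^2fr^{n-1}} .
\]
Substituting (\ref{rec}) gives the master equation
\begin{equation}\label{master}
-\frac{(\varpi f\Psi')'}{\varpi}+\frac{m^2}n(n-2su)\Psi=-\frac{\Omega^2}f\Psi,\qquad \varpi=\frac{r^n}{\mathcal D^2},\qquad u=\frac{n(n-1)\mu}{2\mathcal D}.
\end{equation}
Equations of this kind were obtained for Schwarzschild and Schwarzschild-de Sitter backgrounds in \cite{HM,BCP}.

Conversely, let $\Psi$ solve (\ref{master}) and define $h$ by (\ref{rec}). Then $\nabla_\mu h^\mu{}_t=0$, and the residual $\mathcal E=\G[h]+m^2h/2$ satisfies
\[
\mathcal E^t{}_t=\mathcal E^r{}_t=0,\qquad \mathcal E^r{}_r=-nfV/r,\qquad \tr\mathcal E=-nr^{-n}(r^nfV)' .
\]
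The Bianchi identity $\nabla_\mu\mathcal E^\mu{}_r=m^2V$ reduces to $\mathcal DV=0$. Hence $h$ solves all of (\ref{FP}).

At infinity the decaying solution of (\ref{master}) behaves as $r^{s-\Delta}$, or exponentially if $\lambda=0$, and gives a normalizable $h$. At the horizon the decaying solution is $e^{\Omega r_*}$ times a smooth function of $r$. In the coordinates $(v,r)$ the angular part of $h$ is then regular, and so are $h_{vv}=-2fZ'/(m^2r^n)$ and $h_{vr}=2(Z'-\Omega Z/f)/(m^2r^n)$. The trace condition makes $fh_{rr}$ regular, and the $r$ component of the divergence condition then makes $(\Omega+f'/2)h_{rr}$ regular. So homogeneous growing modes correspond exactly to solutions of (\ref{master}) that decay at both ends.

\medskip\noindent\emph{The other sectors.} Here we use a St\"uckelberg scalar $\varepsilon\propto e^{\Omega t}Y$ (see \cite{Hint}), which is zero for the vector and tensor types. A bar denotes the operation $\bar Q=Q-g\tr Q$. Define
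\[
\varsigma=\frac sn(m^2+n\lambda),\qquad Q=h+2P\varepsilon,\qquad H=Q+\frac{2\varsigma}s\varepsilon g=h+2\nabla\nabla\varepsilon+\frac{2m^2}n\varepsilon g .
\]
Since $\G[\nabla\nabla\varepsilon]=0$ and $\G[\varepsilon g]=-\frac n2\overline{P\varepsilon}$, we have for any $\varepsilon$
\begin{equation}\label{St}
\G[H]+\tfrac12m^2\bar Q=0,\qquad \nabla^\mu\bar Q_{\mu\nu}=0,\qquad \tr Q=2(\Box-d\lambda)\varepsilon .
\end{equation}
On the slice $t=0$ let
\begin{gather*}
p_{ij}=H_{ij},\qquad J_i=H_{ti}/N,\qquad \Pi=\Omega\varepsilon/N,\\
2NK_{ij}=\Omega p_{ij}-2D_{(i}(NJ_{j)}),\qquad \pi=K-\gamma\tr K .
\end{gather*}
The $tt$ and $ti$ components of the first equation in (\ref{St}), and the $t$ component of the second, are the constraints
\begin{equation}\label{con}
C(p)Y=-m^2\tr_\gamma Q,\qquad \dv\pi=-\tfrac12m^2J,\qquad \tr K+\tfrac12\dv J=\varsigma\Pi .
\end{equation}

We choose $\varepsilon$ to improve the behaviour at $\rho=0$. Let $\alpha=\Omega/\kappa$. The static orthonormal components of a regular mode with two, one or no indices in the $(t,\rho)$ plane are $\rho^{\alpha-2}$, $\rho^{\alpha-1}$ or $\rho^{\alpha}$ times smooth functions of $\rho^2$. The leading coefficients of the first group are all proportional to $h_{vv}(r_+)$. By (\ref{C}) and (\ref{gauge}),
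\[
\vartheta(H)=\vartheta(h)+(m^2+W/r^2)\,\varepsilon_\rho-m^2N\varepsilon/r .
\]
Take $\varepsilon$ to be a constant multiple of $e^{\Omega v}Y$ near the horizon and zero at large $r$. Since $W>0$, the constant can be chosen to cancel the $\rho^{\alpha-1}$ term of $\vartheta$. This is the analogue of the horizon gauge condition of \cite{HW}.

The first constraint now gives $(m^2+W/r^2)A=O(|\rho^\alpha|)$, so $H_{vv}(r_+)=0$. With $\beta=\min(1,\Re\alpha)>0$ we obtain
\begin{equation}\label{hor}
\begin{gathered}
\varepsilon,\ H^t{}_t,\ J_\rho,\ p_{\rho\rho},\ p_{ab},\ K_{\rho a}=O(\rho^\beta),\qquad \vartheta=O(\rho^{1+\beta}),\\
\Pi,\ J_a,\ p_{\rho a},\ K_{\rho\rho},\ K_{ab}=O(\rho^{\beta-1}).
\end{gathered}
\end{equation}
For $K_{\rho a}$ we used that $2K_{\rho a}+\hat\nabla_aJ_\rho=r^2N^{-1}[\partial_t(H_{\rho a}/r^2)-\partial_\rho(H_{ta}/r^2)]$. Up to the factor $r^2$ this is the scalar curl of a regular one-form on the $(t,r)$ plane, so it is a regular function.

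\section{Analytic solution}

We can now state the result.

\medskip\noindent\textbf{Theorem.} \emph{Let $n\ge2$ and $\kappa>0$.}
\begin{enumerate}
\item[(i)] \emph{For every $m>0$, all growing modes of (\ref{FP}) are homogeneous and have real $\Omega$.}
\item[(ii)] \emph{If $\dot\kappa\ge0$, there is no growing mode for any $m>0$.}
\item[(iii)] \emph{If $\dot\kappa<0$, there is a mass $m_*$, with $m_*^2>-\dot\kappa$, such that (\ref{FP}) has exactly one growing mode up to normalization for $0<m<m_*$, and none for $m\ge m_*$. For $\lambda>0$, $m_*L$ decreases strictly with $r_+/L$.}
\item[(iv)] \emph{The string (\ref{met}) has no growing mode if $k=0$ or $k=-1$. If $k=1$, it has a growing mode if and only if $r_+<r_c$, where}
\[
\frac{n-1}{3n+5}<\frac{r_c^2}{L^2}\le\frac{n-1}{n+1}.
\]
\emph{In five dimensions, $L/3<r_c\le L/\sqrt8$.}
\end{enumerate}

We begin with two inequalities, then exclude the inhomogeneous modes, and finally count the homogeneous ones. Integrals with no stated measure are over the slice $t=0$ with the volume element of $\gamma$. We write $\langle H_1,H_2\rangle=\int N\,H_1^*\!\cdot H_2$.

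\medskip\noindent\emph{A radial inequality.} Let $x=r_+/r$ and $\ell=n\pm1$. Suppose that $u\in(0,u_+]$, $u_+<1$, satisfies $u/(1-u)\propto x^\ell$, so that $ru'=-\ell u(1-u)$. For a positive weight $w$ define
\begin{equation}\label{I}
\mathcal I[Z]=\int_0^{u_+}\big[w|rZ'|^2+(n-2\ell u)|Z|^2\big]du .
\end{equation}
Let $S(u)$ be real, with $S|Z|^2\to0$ at both ends. Completing the square, as in the $S$-deformation method \cite{KI}, gives
\begin{equation}\label{S}
\mathcal I[Z]\ge\int_0^{u_+}\Big[n-2\ell u-\frac{dS}{du}-\frac{S^2}{\ell^2wu^2(1-u)^2}\Big]|Z|^2du .
\end{equation}
Take $S=\ell u(u_+-u)$ and use $(u_+-u)/(1-u)=u_+(1-x^\ell)$. It follows that $\mathcal I\ge0$ on bounded functions whenever
\begin{equation}\label{crit}
w\,(n-\ell u_+)\ge u_+^2(1-x^\ell)^2\qquad(0<x<1).
\end{equation}

\medskip\noindent\emph{The massless potential energy.} Let $H$ be a static tensor with $H_{ti}=0$ and $\G[H]^t{}_t=0$, in any sector other than the homogeneous one. Let it be $O(r^{-s})$ at infinity, or $O(r^{-n})$ if $\lambda=0$. At the horizon, assume (\ref{hor}) for the vector and tensor types. For the scalar type, assume that $\phi,A,B,E$ and $\vartheta/\rho$ are constants plus $O(\rho^\beta)$, that $\phi(0)=A(0)$, and that $\chi=O(\rho^{\beta-1})$. We claim that
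\begin{equation}\label{pos}
\langle H,\G[H]\rangle\ge0 .
\end{equation}

By the Bianchi identity, adding $\mathcal L_\xi g$ to $H$ changes the left side only by the boundary term $2Nr^n\xi^{*i}\G_{\rho i}$. This vanishes for the angular diffeomorphisms used below, since $\G_{\rho a}=O(\rho^{\beta-1})$ and $H$ has the stated falloff.

For the tensor type, $H_{ab}=2r^2B\,Y_{ab}$ with $\hat\nabla^2Y_{ab}=-\nu_TY_{ab}$. The left side of (\ref{pos}) is
\[
2\int Nr^n\big[|B_\rho|^2+(\nu_T+2k)|B|^2/r^2\big]d\rho .
\]
Here $\nu_T+2k\ge0$. Indeed, for $k=-1$, integrating $|\hat\nabla_{[a}Y_{b]c}|^2$ gives $\nu_T\ge n$.

For the vector type, an angular diffeomorphism leaves only $H_{\rho a}=\chi Y_a$, with $\hat\nabla^2Y_a=-\nu_VY_a$. The Codazzi equation gives
\[
\langle H,\G[H]\rangle=[\nu_V-(n-1)k]\int Nr^{n-4}|\chi|^2d\rho .
\]
The prefactor is twice the squared norm of $\hat\nabla_{(a}Y_{b)}$, so it is nonnegative.

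For the scalar type we set $E=0$ and apply (\ref{gauge}) with $\eta=-r^2\vartheta/W$. This makes $\vartheta=0$ and preserves $\phi(0)=A(0)$. Such constant mean curvature foliations were used for the local Penrose inequality with $n=2$ in \cite{Amb}. In this gauge (\ref{C}) becomes
\begin{equation}\label{cmc}
WA=-(n-1)\tn B,\qquad \nu\chi/r^2=nB_\rho-\cH A .
\end{equation}
Put $y=\phi_\rho-\omega A$ and $\G_{\rho a}=\Gamma\hat\nabla_aY$. We use the Gauss and Codazzi equations, and the relation $\tr\G=n\,\delta(D^2N/N)$, which holds when $\G^t{}_t=0$. Omitting factors of $Y$, they give
\begin{align*}
\G_{\rho\rho}&=\cH y-[(n-1)\tn B+\nu\phi]/r^2,\\
\Gamma&=-(n-1)\tn\chi/(nr^2)-(\omega-\cH/n)\phi-y,\\
\tr\G&=n\big[y_\rho+(2\omega+\cH)y-\omega_\rho A-\nu\phi/r^2\big].
\end{align*}
The radial density of $\frac12\langle H,\G[H]\rangle$ is
\[
Nr^n\big[(A-B)^*\G_{\rho\rho}+B^*\tr\G-\nu\chi^*\Gamma/r^2\big].
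\]
The background function $I=r^{n-1}(W-\nu)=Nr^n(n\omega-\cH)$ satisfies
\begin{equation}\label{bg}
I_\rho=-n(n-1)kNr^{n-2},\qquad nNr^n\omega_\rho+I\omega=-(n-1)Nr^{n-2}(W-\tn).
\end{equation}
By (\ref{cmc}), the terms of the density that contain $y$ sum to $(nNr^nB^*y)_\rho+IB^*y$. Those that contain $\phi$, now including $IB^*\phi_\rho$, sum to $(IB^*\phi)_\rho$. Using (\ref{bg}) in the rest, the density becomes
\begin{equation}\label{dens}
Nr^{n-2}\Big[\frac{(n-1)\nu\tn}{nr^2}|\chi|^2+2W|A|^2-(n-1)(n-2)\tn|B|^2\Big]+\big[B^*(nNr^ny+I\phi)\big]_\rho .
\end{equation}

Including the gauge transformation, the total boundary term is $B^*(nNr^ny+I\phi)-Nr^n\eta^*\G_{\rho\rho}$. It vanishes at the horizon, because $\eta=O(\rho)$ and
\[
nNr^ny+I\phi=nr^n[N\phi_\rho+N_\rho(\phi-A)-f\phi/r]\to0 .
\]
At infinity we rewrite it in the variables of the original gauge, using (\ref{gauge}) and (\ref{bg}):
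\begin{align*}
&B^*(nNr^ny+I\phi)+Nr^{n-2}\big\{\eta^*[W\phi+(n-1)\tn B]-(n-1)(W-\tn)B^*\eta\big\}\\
&\qquad+Nr^{n-2}\big[W\omega+(n-1)\tn N/r\big]|\eta|^2 .
\end{align*}
The first term tends to zero. So does the second, which is $O(Nr^n|\vartheta|(|B|+|\phi|))$. The third is nonnegative.

It remains to treat the first bracket of (\ref{dens}). It vanishes if $\tn=0$, and it is nonnegative if $n=2$. It is also nonnegative if $\mu\le0$, since then $W\le\tn$ and $W|A|^2\ge(n-1)^2\tn|B|^2$.

For $\mu>0$ and $\tn>0$, put $Z=r^{n-1}WB$ and $u=1-\tn/W$. The function $Z$ is a variable of Zerilli-Moncrief type \cite{Moncrief}. It is bounded, since it equals $r^{n-1}(WB-rN\vartheta)$ in the original gauge. By (\ref{cmc}), $\nu\chi=nNr^{3-n}Z'/W$. The first term of (\ref{dens}) therefore integrates to $2\mathcal I[Z]/(ns\mu)$, with
\[
\ell=n-1,\qquad w=\frac{nf}\nu,\qquad u_+=\frac{\tau+nk}{\tau+\nu},\qquad \tau\equiv n\kappa r_+ .
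\]
As a function of $x^{n-1}$, $f$ is convex. Its tangent at the horizon gives $nf\ge2\tau(1-x^{n-1})/(n-1)$. Also $n-\ell u_+\ge(n-1)\tn/(\tau+\nu)$. Hence (\ref{crit}) follows from
\[
(2\tn/\nu)\,\tau^2+2\tn\tau\ge(\tau+nk)^2 .
\]
For $k\le0$ this holds because $\tn\ge\nu$ and $0<\tau+nk\le\tau$. For $k=1$ we have $\nu\ge2n+2$, so the left side is at least $\tau^2+2n\tau+4\tau$, and $4\tau\ge2n(n-1)\ge n^2$. This proves (\ref{pos}).

\medskip\noindent\emph{Absence of inhomogeneous growing modes.} Suppose that there is such a mode, and choose $\varepsilon$ so that (\ref{hor}) holds. The last two constraints in (\ref{con}) imply, for any function $\psi$ and vector $\Xi$,
\begin{equation}\label{ids}
\int\Big[\Big(DD\psi+\frac{m^2}n\psi\gamma\Big)^{\!*}\!\cdot\pi+m^2\varsigma\,\psi^*\Pi\Big]=0,\qquad \int\big[2D\Xi^*\!\cdot\pi-m^2\Xi^*\!\cdot J\big]=0,
\end{equation}
provided that the boundary terms $r^n(D^i\psi^*\pi_{\rho i}+\frac12m^2\psi^*J_\rho)$ and $r^n\Xi^{*i}\pi_{\rho i}$ vanish. In each use below they do, by (\ref{hor}) and the falloff at infinity.

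The kinetic energy
\begin{equation}
T=\int N\big(|K|^2-|\tr K|^2+\tfrac12m^2|J|^2+m^2\varsigma|\Pi|^2\big)
\end{equation}
is finite by (\ref{hor}). To find its sign we follow \cite{PW}. Solve $(D^2-\varsigma)\theta=\tr K$, with $\theta=0$ at the horizon and $\theta$ decaying at infinity. This radial problem is solvable because $\varsigma>0$, and $\theta=O(\rho)$. The triple
\[
K_\theta=\frac1N\Big[DD(N\theta)+\frac{m^2}nN\theta\gamma-2D_{(i}(ND_{j)}\theta)\Big],\qquad J_\theta=2D\theta,\qquad \Pi_\theta=\theta
\]
satisfies the same two constraints, as follows from $DDN=N(\mathrm{Ric}_\gamma+s\lambda\gamma)$. By (\ref{ids}) with $\psi=N\theta$ and $\Xi=ND\theta$, it is orthogonal, with respect to $T$, both to $(K,J,\Pi)$ and to itself. Adding it therefore leaves $T$ unchanged. Since $\tr K_\theta=(\varsigma-D^2)\theta=-\tr K$, the addition removes the only negative term. Thus $T\ge0$.

For the potential energy, keep only the $tt$ and spatial components of $H$ and $Q$. Regard these, and $\varepsilon$, as static fields equal to their values at $t=0$. The time derivatives in (\ref{St}) then appear as sources:
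\begin{equation}\label{stat}
\G[H]+\tfrac12m^2\bar Q=-\Omega\pi/N,\qquad \tr Q-2(\Box-d\lambda)\varepsilon=-2\Omega\Pi/N .
\end{equation}
For any static $\psi$, the left sides are unchanged if we pass to
\[
\tilde\varepsilon=\varepsilon+\psi,\qquad \tilde Q=Q+2P\psi,\qquad \tilde H=\tilde Q+\frac{2\varsigma}s\tilde\varepsilon g=H+2\nabla\nabla\psi+\frac{2m^2}n\psi g .
\]
We impose $\tr_\gamma\tilde Q=0$. This means solving $(D^2-s\lambda)\psi=-\frac12\tr_\gamma Q$, and we do so with $\psi_\rho(0)=0$ and $\psi$ decaying. The solution is $c_0+c_2\rho^2+O(\rho^{2+\beta})$ at the horizon. At infinity it is $O(r^{-s})$, or $O(r^{-n})$ if $\lambda=0$. The $tt$ component of (\ref{stat}) now says that $\G[\tilde H]^t{}_t=0$, so $\tilde H$ satisfies all the hypotheses of (\ref{pos}).

Pair the first equation in (\ref{stat}) with $\tilde H$. We have $\tilde Q^*\!\cdot\bar{\tilde Q}=|\tilde Q_{ij}|^2$ and $\tr\bar{\tilde Q}=-s\tr\tilde Q$. Eliminating $\tr\tilde Q$ with the second equation gives
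\begin{align}
2U&\equiv\langle\tilde H,\G[\tilde H]\rangle+\frac{m^2}2\int N|\tilde Q_{ij}|^2+2m^2\varsigma\int N\big(|D\tilde\varepsilon|^2+d\lambda|\tilde\varepsilon|^2\big)\label{U}\\
&=-\Omega\int\big(\tilde p^*\!\cdot\pi+2m^2\varsigma\,\tilde\varepsilon^*\Pi\big).\nonumber
\end{align}
Each of the three terms of $U$ is nonnegative. In the last integral $\psi$ drops out, by the first identity in (\ref{ids}). The second identity, with $\Xi=NJ$, shows that what remains of the integral is $2T/\Omega^*$. Hence
\begin{equation}
\Omega^*U+\Omega T=0 .
\end{equation}
The real part gives $U=T=0$. Then $\tilde\varepsilon=0$ and $\tilde Q_{ij}=0$, so $h_{ij}=0$. The trace condition gives $h_{tt}=0$, and the divergence condition gives $\Omega h_{ti}=0$. Thus $h=0$, a contradiction.

\medskip\noindent\emph{Counting the homogeneous modes.} Equation (\ref{master}) is a symmetric eigenvalue problem in $L^2(\varpi\,dr/f)$. Hence $\Omega^2$ is real, and so is $\Omega$. This completes the proof of (i). The quadratic form of the problem is
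\[
\mathcal Q[\Psi]=\int_{r_+}^\infty\varpi\Big[f|\Psi'|^2+\frac{m^2}n(n-2su)|\Psi|^2\Big]dr .
\]
Consider it on the Hilbert space with squared norm $\int r^{-n-2}(f|\Psi'|^2+|\Psi|^2)dr$. Near $r_+$ this is the $H^1$ norm of a radial function in the plane, so functions of compact support in $(r_+,\infty)$ are dense. By Rellich's theorem, and because $u\to0$ at infinity, the term containing $u$ is compact.

It follows that $\mathcal Q$ has finite index. By the min-max principle, this index is the number of independent growing modes. The form depends continuously on $m>0$, so its index can change only where it has a kernel. A kernel consists of the decaying solutions with $\Omega=0$ that are smooth at $r_+$, and is one-dimensional. We call these solutions static modes.

If $\mu\le0$, then $u\le0$ and $\mathcal Q\ge0$. If $\mu>0$, then $\varpi\,dr\propto du$, and $\mathcal Q$ is a positive multiple of (\ref{I}) with
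\begin{equation}\label{F}
\ell=s,\qquad w=\frac{nF}{m^2},\qquad F\equiv\frac f{r^2}=\lambda(1-x^s)+\frac k{r_+^2}(x^2-x^s).
\end{equation}
With $c=\frac12n(n-1)(\lambda+k/r_+^2)$ we have
\begin{equation}\label{up}
u_+=\frac c{m^2+n\lambda+c},\qquad n-su_+=\frac{n(m^2+\dot\kappa)}{m^2+n\lambda+c},\qquad n\dot\kappa=n^2\lambda-c .
\end{equation}

Suppose that $\dot\kappa\ge0$. Then $F\ge c(1-x^s)/n^2$. For $k\ge0$ this follows from $c\le n^2\lambda$, and for $k=-1$ from $F\ge(\lambda-r_+^{-2})(1-x^s)$. Therefore $w(n-su_+)\ge u_+(1-x^s)$, which implies (\ref{crit}). This proves (ii).

Suppose next that $\dot\kappa<0$, so that $k=1$. The constant function gives $\mathcal I[1]=u_+(n-su_+)$, and it is not a static mode. So the index is at least one for $m^2\le-\dot\kappa$. For large $m$ we have $2su_+<n$, and the index is zero. The count in (iii) will follow once we know that only one mass admits a static mode.

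Assume that two masses do, and let $h_1,h_2$ be the corresponding TT tensors. They are diagonal, their components $\phi,A,B$ are smooth in $r$, and they are orthogonal because $\G$ is symmetric. So every nonzero combination $h$ has $\langle h,\G[h]\rangle<0$. Let $\psi$ be the decaying solution of $n(D^2-s\lambda)\psi=C(h)$ with $\psi_\rho(0)=0$. Then $H=h+\psi g$ has $C=0$. The cross terms vanish because $h$ is TT, so
\[
\langle H,\G[H]\rangle=\langle h,\G[h]\rangle-\frac{ns}2\int N\big(|D\psi|^2+d\lambda|\psi|^2\big)<0 .
\]
Now choose the combination so that $H$ has $B(r_+)=0$. Since $Z'=r^nC/2=0$, we get $Z\equiv0$. This is the statement that $A=\eta_\rho$ for $\eta=rB/N$, so the spatial part of $H$ is pure gauge. As $\G[H]^t{}_t=0$, the pairing $\langle H,\G[H]\rangle$ reduces to the boundary term $2r^sB^*\G_{\rho\rho}$. This vanishes at the horizon. It also vanishes at infinity, where $H=O(r^{-s})$, or $O(r^{1-n})$ if $\lambda=0$. We have a contradiction, so $m_*$ is unique.

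For the monotonicity, choose units with $\lambda+r_+^{-2}=1$. Then $c$ is fixed, $\lambda=r_+^2/(L^2+r_+^2)$ increases with $r_+/L$, and $F=\lambda(1-x^2)+x^2-x^s$. Given $\lambda_1<\lambda_2$, put
\[
m_2=m_*(\lambda_2),\qquad m_1^2=m_2^2+n(\lambda_2-\lambda_1).
\]
The two problems have the same function $u(x)$, while $w_1<w_2$. The static mode of the second therefore makes the form of the first negative. Hence $m_*(\lambda_1)>m_1>m_*(\lambda_2)$, and $m_*^2L^2=m_*^2/\lambda$ decreases strictly. This proves (iii).

\medskip\noindent\emph{The three topologies.} By (\ref{KK}), the string has a growing mode exactly when $\dot\kappa<0$ and $m_*^2L^2>d$. For $k=0$ and $k=-1$ we always have $\dot\kappa>0$. For $k=1$, negativity of $\mathcal Q$ is an open condition, so by (iii) the unstable radii form an interval $0<r_+<r_c$. The conditions $-\dot\kappa L^2\ge d$ and $\dot\kappa\ge0$ give the two general bounds in (iv).

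In five dimensions, with $L=1$, the lowest KK mode has $m^2=4$ and $w=F/2$. At $r_+=1/3$ we have $u_+=5/8$, $x^3=3u/[5(1-u)]$ and
\[
F=\tfrac73-x^3-\tfrac13(3x-2)^2(3x+1)\le\tfrac73-x^3 .
\]
With this bound, the trial function $u^{1/4}$ gives
\[
\mathcal I[u^{1/4}]\le u_+^{3/2}\Big[\frac9{32}\Big(\frac73\cdot\frac{187}{672}-\frac35\cdot\frac{31}{224}\Big)-\frac16\Big]=u_+^{3/2}\Big(\frac{1427}{8960}-\frac16\Big)<0 .
\]
Hence $r_c>1/3$.

At $r_+^2=1/8$ we have $u=3x^3/(2+3x^3)$ and $F=(1-x)(1+x+9x^2)$. In (\ref{S}) take $S=\frac32u(1-u)G$, with $G=(1-x)(19+24x+24x^2)/20$. Twice the bracket in (\ref{S}) is
\[
4-12u-3(1-2u)G-x\frac{dG}{dx}-\frac{G^2}F=\frac{\mathcal P(x)}{400(1+x+9x^2)(2+3x^3)},
\]
where
\begin{align*}
\mathcal P={}&(10x-7)^2\big(17x^6+41x^5+113x^4+101x^3+82x^2-14x+3\big)\\
&+28x^8+8x^7+15x^6+x^4(82-45x)+50x^2+x(124-100x^2)+51 .
\end{align*}
Since $82x^2-14x+3>0$, we have $\mathcal P>0$ on $[0,1]$. Hence $r_c\le1/\sqrt8$, and the theorem is proved. Table \ref{tab} collects the five-dimensional results.

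\begin{table}
\caption{Growing modes in five dimensions, with $L=1$ and $1/3<r_c\le1/\sqrt8$.}\label{tab}
\begin{tabular}{cccc}\hline
Topology & Horizon radius & Unstable masses $m>0$ & Growing modes of the string\\ \hline\hline
$k=1$ & $r_+<r_c$ & $m<m_*$, with $m_*>2$ & one for each KK mass below $m_*$\\
$k=1$ & $r_c\le r_+<1/\sqrt3$ & $m<m_*$, with $m_*\le2$ & none\\
$k=1$ & $r_+\ge1/\sqrt3$ & none & none\\ \hline
$k=0$ & any & none & none\\ \hline
$k=-1$ & any nonextremal & none & none\\ \hline
\end{tabular}
\end{table}

The numerical findings of \cite{Yin} can now be interpreted. The separation constant used there is $m_K^2=m^2L^2+2$, so by (\ref{KK}) its allowed values are $6,12,20,\dots$ For $k=1$ and $r_+=1/2$ the reported range is $2<m_K^2<2.7$. This agrees with our bound $m_*^2>1/2$, but it contains no KK level.

All the other finite ranges reported there have $m_K^2<2$. They describe tachyonic spin-2 fields, which are not normalizable perturbations of the string. The remaining entry has $k=-1$, $M=-3/16$ and radius $1/2$. At that radius $f'<0$, so it is the inner horizon; the event horizon is at $(\sqrt{13}-1)/4$.

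Finally, the estimate $r_c\simeq0.20L$ of \cite{HK} lies below our interval. It was obtained with a lowest mass of $4/L$, whereas (\ref{KK}) gives $2/L$.

\section{Summary and discussion}

We have found all the growing modes of the warped AdS black string in five and more dimensions. The horizon topology decides whether any can exist. Flat and hyperbolic strings have none, even at negative mass. The spherical string has one spherically symmetric growing mode for each KK level below $m_*$, and no others. For $\lambda=0$ the theorem shows that the Schwarzschild string has exactly one growing mode at each wavenumber $0<m<m_*$, where $m_*^2r_+^2>(n-1)/2$, and none at larger wavenumbers.

Parts (ii) and (iii) give both directions of the Gubser-Mitra correspondence for spin-2 fields on these black holes. For the warped string, the KK gap separates the two thresholds. In five dimensions the strings with $L/\sqrt8\le r_+<L/\sqrt3$ have negative specific heat and no growing mode.

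Our results concern exponentially growing modes only. We have not proved boundedness or decay of general perturbations, treated the extremal hyperbolic string, or found $r_c$ in closed form. Apart from its boundary terms, the identity (\ref{U}) uses only that the slice is a static Einstein spacetime. It may therefore be useful for strings built on less symmetric black holes.

\end{document}
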